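\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\wE}{\widetilde{\mathcal E}}
\newcommand{\Ren}{\mathcal R}
\newcommand{\Dir}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Approximation of fractals by iterated domains]{Approximation of fractals by iterated domains and by manifolds of arbitrary thickness}
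\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apply the iterated function system of a post-critically finite fractal $m$ times to a domain that contains the boundary points of the fractal and satisfies a Poincar\'e inequality. We prove that the rescaled Neumann energy forms of the resulting domains converge exponentially fast to a self-similar energy form, in the sense of quasi-unitary equivalence. In particular, the resolvents converge in norm and the eigenvalues converge. This is the case which Post and Simmer left as a conjecture, and it justifies the outer approximation method of Berry, Heilman and Strichartz for these fractals.

In the plane no further geometric hypothesis is needed. In higher dimensions we use a separation condition, and an arc in $\R^3$ shows that it cannot be dropped. On the Sierpi\'nski gasket the error is $O((4/5)^m)$, and this rate is attained. For graph-like manifolds we determine the exact order of the error, for every ratio of thickness to edge length.
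\end{abstract}

\maketitle

\section{Introduction}

This article is about the approximation of the Laplacian on a post-critically finite (pcf) fractal by Neumann Laplacians on ordinary spaces. The simplest candidates are the images of a fixed domain under the iterated function system (IFS). Berry, Heilman and Strichartz \cite{BHS} observed numerically that their rescaled spectra converge, and asked when and why this happens. Post and Simmer \cite{PS} proved convergence for graph-like manifolds whose thickness decays faster than their edge length. Domains generated by the IFS are the borderline case not covered by that result, and \cite[Rem.~5.10]{PS} conjectures convergence for a sufficiently thin initial domain. We treat this case without any thinness assumption, and we find the optimal error in the case considered in \cite{PS}.

\subsection{Main results}

Let $K\subset\R^d$ be a connected pcf fractal generated by $N$ similitudes $F_j$ of ratio $\theta$, with boundary $V_0$ and uniform self-similar measure $\mu$. Assume that $K$ carries a self-similar energy with renormalisation parameter $r\in(0,1)$. This is the setting of \cite[Sec.~5]{PS}, without the symmetry of the boundary assumed there; see Subsection~\ref{ssec:setting}. Each \emph{eigenform} $D$ on $V_0$ defines a self-similar energy form $\E_D$ on $K$. We put
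\[
 s:=(r/N)^{1/2},
\]
and we write $\delta(\E,\wE)$ for the infimum of all $\delta$ such that $\E$ and $\wE$ are $\delta$-quasi-unitarily equivalent (Definition~\ref{def:que}). This number controls the difference of the resolvents in operator norm. It also controls all eigenvalues at once:
\begin{equation}\label{eq:ev}
 \sup_k\bigl|(1+\lambda_k)^{-1/2}-(1+\widetilde\lambda_k)^{-1/2}\bigr|\le C\,\delta(\E,\wE),
\end{equation}
see Lemma~\ref{lem:ev}. Our basic tool compares a space with $K$ on all generations simultaneously.

\begin{theorem}[see Theorem~\ref{thm:abstract}]
Let a space with energy form $\wE$ be divided into cells of generation $m$ on which a Poincar\'e inequality holds. Assume that, for each $n\le m$, the masses and effective energies of generation $n$ agree with those of $K$ up to a relative error $\eta_n$. Then
\[
 \delta(\E_D,\wE)\le C\Bigl(s^m+\sum_{n=0}^m\eta_ns^n\Bigr).
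\]
\end{theorem}

The errors enter linearly. Moreover, in contrast to \cite[Thm.~1.1]{PS}, they need not be small on the finest generations.

\subsubsection*{Approximation of fractals by graph-like manifolds}
Let $X_m$ be a graph-like manifold over the $m$-th approximating graph, with edge lengths of order $\ell_m$ and thickness $\eps_m$. Put $\kappa_m=\eps_m/\ell_m$, and let $\wE_m$ be the energy form of $X_m$, rescaled as in \cite{PS}.

\begin{theorem}[see Theorem~\ref{thm:mfd}]\label{thm:intro.mfd}
For all $0<\kappa_m\le1$ we have $\delta(\E_D,\wE_m)\le C(\kappa_m+s^m)$. If $Nr>1$, then also $\delta(\E_D,\wE_m)\ge c(\kappa_m+s^m)$ for all large $m$.
\end{theorem}

The bound in \cite[Thm.~5.7, Cor.~5.12]{PS} is $\max\{\kappa_m^{1/2},\kappa_m^{-1/2}s^m\}$. It is useful only if $\kappa_m\gg s^{2m}$, it is at best $(r/N)^{m/4}$, and it is stated there for the weaker operator version of quasi-unitary equivalence. Theorem~\ref{thm:intro.mfd} gives the optimal order $(r/N)^{m/2}$ for all sufficiently thin manifolds.

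\subsubsection*{Approximation of fractals by iterated domains}
We call a bounded open set $\Omega\supset V_0$ \emph{admissible} if it satisfies the Poincar\'e inequality, i.e., if its second Neumann min-max value is positive. Every bounded connected Lipschitz domain containing $V_0$ is admissible. Put
\begin{equation}\label{eq:domains}
 \Omega_m:=\bigcup_{w\in\{1,\dots,N\}^m}F_w(\Omega),\qquad
 \tau_m:=\Bigl(\frac{N\theta^2}{r}\Bigr)^m,\qquad
 \wE_m(u):=\tau_m\int_{\Omega_m}|\nabla u|^2\,d\nu_m .
\end{equation}
Here $\nu_m$ is the normalised Lebesgue measure on $\Omega_m$, and $\wE_m$ acts in $L^2(\Omega_m,\nu_m)$ with domain $H^1(\Omega_m)$. The main result of this article is the following.

\begin{theorem}[see Theorem~\ref{thm:ifs} and Proposition~\ref{prp:sep}]\label{thm:intro.ifs}
Let $d=2$, or more generally let $K$ be separated (Definition~\ref{def:sep}). For every admissible $\Omega$ there are an eigenform $D_\Omega$ and a number $q<1$ such that
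\[
 \delta(\E_{D_\Omega},\wE_m)=O(q^m).
\]
In particular, $\tau_m\lambda_k(\Omega_m)$ converges exponentially fast to the $k$-th eigenvalue of $\E_{D_\Omega}$, for every $k$.
\end{theorem}

The sets $F_w(\Omega)$ may overlap substantially, $\Omega$ need not be symmetric, and eigenforms need not be unique. If they are unique up to a factor, then the limit is a multiple of the given energy on $K$. The constants are uniform in $\Omega$, so we can also treat neighbourhoods that are much thicker than the edge length (Corollary~\ref{cor:thick}). Neither the rate nor the hypothesis can be improved in general:

\begin{theorem}[see Theorems~\ref{thm:sg} and~\ref{thm:arc}]
On the Sierpi\'nski gasket, Theorem~\ref{thm:intro.ifs} holds with $q=4/5$ for every admissible $\Omega$, and for some $\Omega$ the error in $\lambda_2$ is exactly of order $(4/5)^m$. There is a non-separated pcf arc in $\R^3$ such that $\tau_m\lambda_2(\Omega_m)\to\infty$ for every admissible $\Omega$.
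\end{theorem}

We do not treat unequal contraction ratios, or domains having points of $V_0$ on their boundary. Both are allowed in the question of \cite{BHS}.

\subsection{Previous and related works}

Quasi-unitary equivalence is due to Post \cite{P06,P12}. It was applied to discrete approximations of pcf fractals in \cite{PS18}, and to metric graphs and manifolds in \cite{PS}. Further numerical results on outer approximation are in \cite{BSU}. Mosco and Vivaldi \cite{MV} obtain fractal energies as Mosco limits of weighted forms. For Sierpi\'nski carpets, Cao and Chen \cite{CC} prove Mosco convergence of the rescaled Neumann forms on the standard pre-carpets, and Cao, Chen and Qiu \cite{CCQ} extend this to anisotropic forms. We know of no earlier convergence proof for the overlapping domains \eqref{eq:domains} on the gasket.

Homogenisation of \emph{networks} on finitely ramified fractals goes back to Kozlov \cite{Ko} and Kumagai and Kusuoka \cite{KK}. Peirone \cite{Pe} proved that the iterates of the renormalisation map converge whenever an eigenform exists; see \cite{CJQ} for a recent extension to $p$-energies. We need this theorem with an exponential rate and with perturbations, and we prove that version in Appendix~\ref{app:ren}. The proof combines known ideas: non-expansiveness of the renormalisation map (Metz \cite{Me}), its extension to the Siegel half-space (Sabot \cite{Sa}), limit retractions of holomorphic self-maps (see \cite{Ab}), and Perron--Frobenius theory for completely positive maps \cite{EH}.

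Two-sided resistance bounds by cutting and gluing are used, for example, in \cite{BB}. Our estimate near a junction uses truncation and an Agmon-type weight. The planar separation argument is in the spirit of Bandt and Rao \cite{BR}. The arc in $\R^3$ is a zipper with twisted cells, a type of construction used for another purpose in \cite{TKV}.

\subsection{Structure of the article}

Section~\ref{sec:abstract} contains the comparison theorem. We apply it to graph-like manifolds in Section~\ref{sec:mfd} and to iterated domains in Section~\ref{sec:ifs}. Section~\ref{sec:examples} treats the two examples. Appendix~\ref{app:que} recalls quasi-unitary equivalence and proves \eqref{eq:ev}. Appendix~\ref{app:ren}, which uses only the notation of Subsection~\ref{ssec:setting}, deals with the renormalisation map.

\section{Convergence of energy forms on fractals and measure spaces}\label{sec:abstract}

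Functions are real-valued unless stated otherwise; the operator estimates carry over to the complexifications. Constants $C,c>0$ depend only on the fractal, on the form $D_0$ below, and on the parameter $M$ appearing in the hypotheses.

\subsection{Fractals, energy forms and embedded generations}\label{ssec:setting}

Let $F_1,\dots,F_N$ be similitudes of $\R^d$, $d\ge2$, with ratio $\theta\in(0,1)$ and connected attractor $K$. For $w\in W_n:=\{1,\dots,N\}^n$ we write $F_w=F_{w_1}\circ\dots\circ F_{w_n}$ and call $K_w=F_w(K)$ an $n$-cell. We assume that there is a set $V_0\subset K$ of at least two points such that
\begin{itemize}
\item $K_i\cap K_j\subset F_i(V_0)\cap F_j(V_0)$ for $i\ne j$;
\item each $p\in V_0$ is the fixed point of one of the maps, denoted by $F_p$, and lies in no other $K_j$.
\end{itemize}
(If $p$ lay in another $K_j$, the number of $n$-cells containing it would be unbounded.) We use $p$ also as a letter. There is $c_1>0$ such that
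\begin{equation}\label{eq:dist}
 \dist(p,K_w)\ge c_1\theta^t\qquad\text{if $w$ begins with $p^tj$, where $j\neq p$.}
\end{equation}
Distinct $n$-cells meet only in $F_w(V_0)\cap F_{w'}(V_0)$, and a point lies in at most $N$ of them. Put $V_n=\bigcup_{w\in W_n}F_w(V_0)$ and fix $p_0\in V_0$. The measure $\mu$ is given by $\mu(K_w)=N^{-n}$.

Let $\Q$ be the space of quadratic forms on $\R^{V_0}/\R$, and let $\Q_+$ be the cone of positive definite ones. For $T\in\Q$, respectively $T\in\Q_+$, define
\[
 T^{(n)}(f):=r^{-n}\sum_{w\in W_n}T(f\circ F_w|_{V_0}),\qquad
 (\Ren T)(a):=\min\{T^{(1)}(f):f|_{V_0}=a\}.
\]
An \emph{eigenform} is a form $D\in\Q_+$ with $\Ren D=D$ which is Markovian, that is,
\[
 D(a)=\sum_{\{p,p'\}}\gamma_{pp'}(a(p)-a(p'))^2\quad\text{with }\gamma_{pp'}\ge0.
\]
\emph{We assume that an eigenform $D_0$ exists for the given $r\in(0,1)$.} The norm $\|T\|$ on $\Q$ is the least $t$ with $|T|\le tD_0$.

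We use the following standard facts \cite[Ch.~3]{Ki}. For an eigenform $D$, the form $\E_D=\sup_nD^{(n)}$ is a self-similar energy form in $L^2(K,\mu)$ with compact resolvent, and its domain consists of continuous functions. Each $a\in\R^{V_n}$ has a unique extension $H_na$ of least energy, and $\E_D(H_na,f)=D^{(n)}(a,f|_{V_n})$. If $D\ge D_0/M$, then $(\osc_Kf)^2\le C\E_D(f)$. By self-similarity,
\begin{equation}\label{eq:osc}
 \sum_{w\in W_n}N^{-n}(\osc_{K_w}f)^2\le Cs^{2n}\E_D(f).
\end{equation}
Let $\varrho$ be the best constant in $(\osc a)^2\le\varrho D_0(a)$. Chaining through the $1$-cells and applying Cauchy--Schwarz gives $\varrho\le Nr\varrho$. Hence $1/N\le s\le r$.

\begin{definition}\label{def:emb}
Let $(X,\nu)$ be a probability space, and let $\wE$ be an energy form in $L^2(X,\nu)$ with $\wE(1)=0$. Let $D$ be an eigenform with $D_0/M\le D\le MD_0$. Suppose that we are given a measurable partition $(P_w)_{w\in W_m}$ of $X$ and a bounded linear surjection $\Gamma\colon\dom\wE\to\R^{V_m}$ with $\Gamma1=1$.

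For a shorter word $v$, let $P_v$ be the union of the $P_w$ such that $w$ begins with $v$. For $a\in\R^{V_m}$, let $\iota a$ be the step function with value $a(F_wp_0)$ on $P_w$. We say that \emph{generation $m$ of $(K,D)$ is embedded into $X$ with errors $\eta_0,\dots,\eta_m$} if the following conditions hold for $0\le n\le m$.
\begin{enumerate}
\item[(a)] \textbf{Poincar\'e inequality:} $\|u-\iota\Gamma u\|^2\le Ms^{2m}\wE(u)$ for all $u\in\dom\wE$.
\item[(b)] \textbf{Masses:} $1/M\le N^n\nu(P_w)\le M$ and $|N^n\nu(P_w)-1|\le\eta_n$ for $w\in W_n$.
\item[(c)] \textbf{Energies:} the forms $\widetilde T_n(a):=\inf\{\wE(u):\Gamma u|_{V_n}=a\}$ on $\R^{V_n}$ satisfy
\[
 D^{(n)}/M\le\widetilde T_n\le MD^{(n)},\qquad|\widetilde T_n-D^{(n)}|\le\eta_nD^{(n)}.
\]
\end{enumerate}
We then put $\delta_*:=s^m+\sum_{n=0}^m\eta_ns^n$.
\end{definition}

By (a), $\ker\Gamma$ is complete for the norm $\wE^{1/2}$. Hence the infimum defining $\widetilde T_m(a)$ is attained at a function $\widetilde Ha$ which is linear in $a$, and $\wE(\widetilde Ha,u)=\widetilde T_m(a,\Gamma u)$.

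\subsection{The identification operators}

We correct masses and energies one generation at a time, by means of the following lemma.

\begin{lemma}\label{lem:gs}
Let $L_0\subset\dots\subset L_m$ be finite-dimensional spaces. Let $\alpha,\beta$ be scalar products on $L_m$ with $\alpha/M\le\beta\le M\alpha$ and $|\beta-\alpha|\le\eta_n\alpha$ on $L_n$. Let $\Pi_n$ be the $\alpha$-orthogonal projection onto $L_n\ominus L_{n-1}$, where $L_{-1}=0$. Then there is an isometry $U\colon(L_m,\alpha)\to(L_m,\beta)$ with $\|(U-1)\Pi_n\|\le C\eta_n$ for all $n$.
\end{lemma}

\begin{proof}
Norms refer to $\alpha$. For $x\in\ran\Pi_n$, let $Qx$ be the $\beta$-orthogonal projection of $x$ onto $L_{n-1}$. Then
\[
 \beta(Qx)=(\beta-\alpha)(x,Qx)\le\eta_n\|x\|\|Qx\|.
\]
Therefore $\|Qx\|\le M\eta_n\|x\|$ and $\beta(Qx)\le M\min\{1,\eta_n^2\}\|x\|^2$. Define a self-adjoint operator $B$ on $\ran\Pi_n$ by $\alpha(Bx,x)=\beta(x-Qx)=\beta(x)-\beta(Qx)$. Then $B\ge1/M$ and $\|B-1\|\le(1+M)\eta_n$. The map $(1-Q)B^{-1/2}$ is an isometry from $\ran\Pi_n$ onto the $\beta$-orthogonal complement of $L_{n-1}$ in $L_n$, and it differs from the identity by at most $C\eta_n$. Let $U$ be the direct sum of these maps.
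\end{proof}

We regard $\R^{W_m}$ as the space of step functions both on $K$ and on $X$. By (b), the norms of $L^2(\mu)$ and $L^2(\nu)$ are comparable on it.

\begin{proposition}\label{prp:US}
In the situation of Definition~\ref{def:emb} there are isometries
\[
 U\colon(\R^{W_m},\mu)\to(\R^{W_m},\nu),\qquad
 S\colon(\R^{V_m}/\R,\widetilde T_m)\to(\R^{V_m}/\R,D^{(m)})
\]
such that $U1=1$ and, for all $a\in\R^{V_m}$,
\begin{equation}\label{eq:US}
 \|U\iota a-\iota a\|+\inf_{t\in\R}\|\iota(Sa-a)-t\|\le C\delta_*D^{(m)}(a)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
First apply Lemma~\ref{lem:gs} to the spaces of step functions of generation $n$. The two scalar products agree on the constants, so $U1=1$. For $n\ge1$, estimate \eqref{eq:osc} for $H_ma$ on generation $n-1$ gives $\|\Pi_n\iota a\|\le Cs^nD^{(m)}(a)^{1/2}$. Summing over $n$ bounds the first term in \eqref{eq:US}.

Next let $L_n$ be the space of signed measures on $V_n$ with total mass zero, and let $\alpha$, $\beta$ be the duals of $D^{(m)}$, $\widetilde T_m$. Their restrictions to $L_n$ are the duals of $D^{(n)}$, $\widetilde T_n$. So Lemma~\ref{lem:gs} applies with errors $M\eta_n$ and yields an isometry $U'$. Let $S$ be its transpose. Then
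\[
 Sa-a=\sum_{n=0}^mg_n,\qquad g_n:=((U'-1)\Pi_n)^{\mathsf T}a,\qquad D^{(m)}(g_n)\le C\eta_n^2D^{(m)}(a).
\]
For $n\ge1$, $g_n$ is annihilated by $L_{n-1}$, so it has a representative vanishing on $V_{n-1}$. We normalise $g_0$ by $g_0(p_0)=0$. Now \eqref{eq:osc} for $H_mg_n$ gives $\|\iota g_n\|\le Cs^nD^{(m)}(g_n)^{1/2}$, and we sum over $n$.
\end{proof}

Let $E_\mu$ and $E_\nu$ be the orthogonal projections onto the step functions in $L^2(K,\mu)$ and $L^2(X,\nu)$. We define
\[
 J:=UE_\mu,\quad J':=J^*=U^{-1}E_\nu,\quad
 J^1f:=\widetilde HS^{-1}(f|_{V_m}),\quad J'^1u:=H_mS\Gamma u .
\]
The additive constants in $J^1$ and $J'^1$ are chosen so that these maps preserve mean values. Since $U1=1$, the maps $J$ and $J'$ preserve mean values as well.

\subsection{Quasi-unitary equivalence of energy forms}

\begin{theorem}\label{thm:abstract}
If generation $m$ of $(K,D)$ is embedded into $X$ with errors $\eta_0,\dots,\eta_m$, then $\E_D$ and $\wE$ are $C\delta_*$-quasi-unitarily equivalent. Moreover, $\|Jf-\iota(f|_{V_m})\|\le C\delta_*\E_D(f)^{1/2}$.
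\end{theorem}

\begin{proof}
Let $\E_D(f)\le1$ and $\wE(u)\le1$, and put $a=f|_{V_m}$, $b=\Gamma u$. The vectors $a$, $b$, $S^{-1}a$ and $Sb$ have bounded $D^{(m)}$-energy. Write $\approx$ for equality up to an error of $L^2$-norm at most $C\delta_*$.

By \eqref{eq:osc} and (a) we have $f\approx\iota a$ and $u\approx\iota b$. As $J'J=E_\mu$ and $JJ'=E_\nu$, it follows that $J'Jf\approx f$ and $JJ'u\approx u$. By \eqref{eq:US},
\[
 Jf\approx U\iota a\approx\iota a,\qquad J'u\approx U^{-1}\iota b\approx\iota b .
\]
In the same way, modulo constants,
\[
 J^1f\approx\iota S^{-1}a\approx\iota a,\qquad J'^1u\approx\iota Sb\approx\iota b .
\]
The differences $J^1f-Jf$ and $J'^1u-J'u$ have mean zero, so $J^1f\approx Jf$ and $J'^1u\approx J'u$. Finally, $\|J\|\le1$ and
\[
 \wE(J^1f,u)=\widetilde T_m(S^{-1}a,b)=D^{(m)}(a,Sb)=\E_D(f,J'^1u).\qedhere
\]
\end{proof}

\section{Convergence of energy forms on graph-like manifolds and fractals}\label{sec:mfd}

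\subsection{Graph-like manifolds}

We use the model of \cite[Sec.~5.3]{PS}. Fix an eigenform $D$ with conductances $\gamma_{pp'}$, and a compact connected $(d-1)$-dimensional Riemannian manifold $Y$ of volume $1$. In this section, constants may also depend on $D$ and $Y$. We write $\eps Y$ for $Y$ with all lengths multiplied by $\eps$.

For $w\in W_m$ and each pair with $\gamma_{pp'}>0$ there is an edge $e$ from $F_wp$ to $F_wp'$ of length $\ell_e=\ell_m/\gamma_{pp'}$. The manifold $X_m$ is glued from cylinders $X_e=[0,\ell_e]\times\eps_mY$ and vertex pieces $X_v=\eps_m\check X_v$, $v\in V_m$. We assume that
\[
 1/M\le\vol\check X_v\le M,\qquad\lambda_2(\check X_v)\ge1/M,
\]
and that the faces of $\check X_v$ at which cylinders are attached have disjoint collars $[0,1/M]\times Y$. Let $\nu$ be the normalised volume of $X_m$. With $L:=\sum_{\gamma_{pp'}>0}1/\gamma_{pp'}$, the rescaled energy is
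\[
 \wE_m(u):=L\ell_m^2s^{-2m}\int_{X_m}|\nabla u|^2\,d\nu,\qquad u\in H^1(X_m).
\]

\subsection{Quasi-unitary equivalence of fractals and graph-like manifolds}

\begin{theorem}\label{thm:mfd}
Let $\kappa:=\eps_m/\ell_m\le1$. Then $\delta(\E_D,\wE_m)\le C(\kappa+s^m)$. If $Nr>1$, then $\delta(\E_D,\wE_m)\ge c(\kappa+s^m)$ for $m\ge C$.
\end{theorem}

\begin{proof}
We scale to $\ell_m=1$ and write $\int^*=\kappa^{1-d}\int d\vol$. For this measure, the cylinders of one cell have total mass $L$, and each vertex piece has mass comparable to $\kappa$. Hence $\wE_m(u)$ equals $r^{-m}\int^*|\nabla u|^2$ up to a factor $(1+O(\kappa))^{-1}$.

\emph{Upper bound.} Let $P_w$ consist of the cylinders of the cell $w$, and assign each vertex piece to one adjacent cell. Then condition (b) holds with $\eta_n=C\kappa$.

Let $\Gamma u(v)$ be the mean of $u$ over $X_v$, and let $\Gamma_{v,e}u$ be its mean over the face between $X_v$ and $X_e$. The Poincar\'e inequality on $\check X_v$, the trace inequality on a collar, and scaling give
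\begin{equation}\label{eq:vertex}
 \int_{X_v}^*|u-\Gamma u(v)|^2\le C\kappa^2\int_{X_v}^*|\nabla u|^2,\qquad
 |\Gamma_{v,e}u-\Gamma u(v)|^2\le C\kappa\int_{X_v}^*|\nabla u|^2.
\end{equation}
On a cylinder with ends $v,v'$ we have
\begin{equation}\label{eq:edge}
 \int_{X_e}^*|u-\Gamma_{v,e}u|^2\le C\int_{X_e}^*|\nabla u|^2,\qquad
 |\Gamma_{v,e}u-\Gamma_{v',e}u|^2\le\ell_e\int_{X_e}^*|\nabla u|^2.
\end{equation}
The degrees are bounded, so Cauchy--Schwarz yields
\begin{equation}\label{eq:series}
 |\Gamma u(v)-\Gamma u(v')|^2\le(\ell_e+C\kappa)\Bigl(\int^*_{X_e}+\frac1{\deg v}\int^*_{X_v}+\frac1{\deg v'}\int^*_{X_{v'}}\Bigr)|\nabla u|^2 .
\end{equation}
Summing over the edges gives $D^{(m)}\le(1+C\kappa)\widetilde T_m$. Functions which are constant on the vertex pieces and affine along the cylinders give $\widetilde T_m\le D^{(m)}$. Both inequalities pass to the traces on $V_n$, so (c) holds with $\eta_n=C\kappa$. Estimates \eqref{eq:vertex}--\eqref{eq:series} also give $\int^*|u-\iota\Gamma u|^2\le C\int^*|\nabla u|^2$, which is (a). Now apply Theorem~\ref{thm:abstract}.

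\emph{Lower bound.} Write $\delta=\delta(\E_D,\wE_m)$. Let $\phi$ be a normalised eigenfunction of $\E_D$ for $\lambda_2$. Let $u$ equal $\phi(v)$ on $X_v$ and be affine along the cylinders. Then $r^{-m}\int^*|\nabla u|^2\le\lambda_2$.

We can allot disjoint subsets of mass at least $L(1+c\kappa)$ to the cells $w$, such that on each of them $u$ takes values between $\min_{K_w}\phi$ and $\max_{K_w}\phi$. By \eqref{eq:osc}, for $|t|\le\|\phi\|_\infty$ and large $m$,
\[
 (LN^m)^{-1}\int^*|u-t|^2\ge(1+c\kappa)(1-Cs^m).
\]
Thus $\widetilde\lambda_2\le\lambda_2-c\kappa+Cs^m$, and \eqref{eq:ev} gives $\delta\ge c\kappa-Cs^m$.

It remains to prove $\delta\ge cs^m$ when $\kappa$ is smaller than a fixed constant. Cut each cylinder into $j$ equal parts. Together with the vertex pieces, this gives at most $C_1jN^m$ pieces. If $\kappa\le1/j$, each piece has second Neumann eigenvalue at least $cj^2$. Take $j=\lfloor N^l/(2C_1)\rfloor$ and $k=N^{m+l}$, with $l$ large. Neumann bracketing gives $\widetilde\lambda_k\ge cN^{2l}s^{-2m}$.

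On $K$, copy a non-zero function vanishing on $V_0$ into each of the $k$ cells of generation $m+l$. This gives $\lambda_k\le C(N/r)^ls^{-2m}$. Since $Nr>1$, we can fix $l$ so that $1+\widetilde\lambda_k\ge4(1+\lambda_k)$. Then \eqref{eq:ev} gives $\delta\ge c(1+\lambda_k)^{-1/2}\ge cs^m$.
\end{proof}

\section{Convergence of energy forms on iterated domains and fractals}\label{sec:ifs}

\subsection{Separated fractals}

\begin{definition}\label{def:sep}
The fractal $K$ is \emph{separated} if there is $c_0>0$ with the following property. Whenever $i\ne j$, $x\in K_i$, $y\in K_j$ and $|x-y|<c_0$, there is $z\in K_i\cap K_j$ with $|x-z|\le|x-y|/c_0$.
\end{definition}

After decreasing $c_0$, the same holds on every generation. For $w\ne w'\in W_n$,
\begin{equation}\label{eq:sep}
 x\in K_w,\ y\in K_{w'},\ |x-y|<c_0\theta^n\ \Longrightarrow\ \exists z\in K_w\cap K_{w'}:\ |x-z|\le|x-y|/c_0 .
\end{equation}
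To see this, cancel the common prefix of $w$ and $w'$, and take $z=F_ip=F_jp'$ from the definition. For small $c_0$, \eqref{eq:dist} forces $w=ip\cdots p$ and $w'=jp'\cdots p'$.

\begin{proposition}\label{prp:sep}
The fractal $K$ is separated if $d=2$. It is also separated if the orthogonal parts of the maps $F_p$, $p\in V_0$, have finite order.
\end{proposition}

\begin{proof}
By compactness, it suffices to consider $x,y$ close to a junction $z=F_ip=F_jp'$. We take $z$ as the origin. The linear similitudes $g=F_iF_pF_i^{-1}$ and $h=F_jF_{p'}F_j^{-1}$ map $K_i$ and $K_j$, respectively, into themselves.

Suppose that $g^n=h^n$ for some $n\ge1$. By \eqref{eq:dist}, $g^{-n}$ maps points of $K_i$ near $0$ into $K_i$, and likewise for $K_j$. We may therefore magnify $(x,y)\ne(0,0)$ until $\max\{|x|,|y|\}$ lies in $[\eps,\eps\theta^{-n}]$. Here $\eps$ is so small that $K_i\cap K_j$ has no point of norm in this interval. Compactness now gives $|x-y|\ge c|x|$. This settles the case of finite order.

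Let $d=2$. The set $K$ is arcwise connected \cite[Thm.~1.6.2]{Ki}. An arc from another point of $V_0$ to $p$ first enters $F_p^l(K)$ at a point of $F_p^l(V_0\setminus\{p\})$. By the pigeonhole principle, some path in $K\setminus\{p\}$ joins a point to its image under a positive power of $F_p$. The same holds for $p'$. Concatenating images of these paths, we obtain an even $n$ and paths $\zeta_1,\zeta_2$ on $[0,\infty)$, in $K_i\setminus\{0\}$ and $K_j\setminus\{0\}$, with
\[
 \zeta_1(t+1)=g^n\zeta_1(t),\qquad\zeta_2(t+1)=h^n\zeta_2(t).
\]
Identify $\R^2$ with $\C$. Then $\log\zeta_1(t)=t\omega_1+O(1)$ and $\log\zeta_2(t)=t\omega_2+O(1)$, where $g^n=e^{\omega_1}$, $h^n=e^{\omega_2}$ and $\operatorname{Re}\omega_1=\operatorname{Re}\omega_2<0$. We extend both logarithms to $t\in\R$ by periodicity of the bounded terms.

If $\omega_1\ne\omega_2$, then $(t,t')\mapsto\log\zeta_1(t)-\log\zeta_2(t')$ is a bounded perturbation of a linear isomorphism $\R^2\to\C$. By Brouwer's theorem it takes each value $2\pi\mathrm il$, $l\in\mathbb Z$. For one choice of the sign of $l$, the corresponding $t,t'$ tend to $+\infty$ as $|l|\to\infty$. Then $K_i\cap K_j$ is infinite, a contradiction. Hence $g^n=h^n$.
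\end{proof}

\subsection{The effective energy of a cell}

Let $K$ be separated. We call $\Omega$ \emph{$M$-admissible} if $\diam\Omega\le M$ and if, for some $\rho>0$ and all $p\in V_0$, we have $B(p,\rho)\subset\Omega$ and
\begin{equation}\label{eq:poincare}
 \int_\Omega|u-u_{B(p,\rho)}|^2\le M\int_\Omega|\nabla u|^2,\qquad u\in H^1(\Omega).
\end{equation}
Here $u_B$ is the mean over $B$. Every admissible set is $M$-admissible for some $M$. Our constants will not depend on $\rho$.

For $u\in H^1(\Omega_m)$ and $x\in V_m$, let $\Gamma u(x)$ be the mean of $u$ over $B(x,\rho\theta^m)$. This ball lies in every $F_w(\Omega)$, $w\in W_m$, with $x\in F_w(V_0)$. Put
\[
 \Dir_m(u):=\frac{\theta^{m(2-d)}}{|\Omega|}\int_{\Omega_m}|\nabla u|^2,\qquad
 T_{m,n}(a):=r^{-m}\min\{\Dir_m(u):\Gamma u|_{V_n}=a\},
\]
and $T_m:=T_{m,0}$.

\subsubsection*{A reduction}
Fix $\rho_1<c_0/2$ so small that, with $\rho_2:=(1+2/c_0)\rho_1$, the balls $B(p,2\rho_2)$, $p\in V_0$, are disjoint. Choose $k_0$ with $M\theta^{k_0}<\rho_1$. Chaining \eqref{eq:poincare} through the $N^{k_0}$ cells shows that $\Omega_{k_0}$ is $C$-admissible, with radius $\rho\theta^{k_0}$. Replacing $\Omega$ by $\Omega_{k_0}$ shifts the index $m$ and multiplies all forms by factors that are bounded above and below. So we may assume that $\rho\le\rho_1$ and that $\Omega$ lies in the $\rho_1$-neighbourhood of $K$.

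Define the \emph{junction zones}
\[
 Z_{k,p}:=\Omega_k\cap B(p,\rho_2\theta^k),\qquad Z_k:=\bigcup_{p\in V_0}Z_{k,p}.
\]
Let $w\ne w'\in W_n$. By \eqref{eq:sep}, every point of $F_w(\Omega_k)\cap F_{w'}(\Omega_k)$ lies in $F_w(Z_{k,p})\cap F_{w'}(Z_{k,p'})$ for some $p,p'$ with $F_wp=F_{w'}p'$. In particular, no point lies in more than $N$ of the sets $F_w(\Omega_k)$, $w\in W_n$.

\subsubsection*{Two-sided bounds}
Let $\omega_k=1/N$ on $Z_k$ and $\omega_k=1$ elsewhere. Define $T_k^-$ like $T_k$, but with the weight $\omega_k$ in the integral. Define $T_k^+$ like $T_k$, but with the stronger constraint that $u=a(p)$ on $Z_{k,p}$ for all $p$. Then $T_k/N\le T_k^-\le T_k\le T_k^+$, and
\begin{equation}\label{eq:bracket}
 (T_k^-)^{(n)}\le T_{n+k,n}\le(T_k^+)^{(n)}.
\end{equation}
The first inequality holds because the weights $\omega_k\circ F_w^{-1}$ on the sets $F_w(\Omega_k)$ add up to at most $1$. For the second, the minimisers for $T_k^+$ on the individual cells agree on the overlaps, so they define a function in $H^1(\Omega_{n+k})$. This also shows that $\Gamma$ is surjective.

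By \eqref{eq:poincare} we have $T_0^-\ge cD_0$, and Lipschitz cut-off functions give $T_0^+\le CD_0$. Use \eqref{eq:bracket} with $k=0$ and take traces. We obtain
\begin{equation}\label{eq:apriori}
 cD_0^{(n)}\le T_{m,n}\le CD_0^{(n)},\qquad cD_0\le T_k^-\le CD_0 .
\end{equation}

The next lemma is the key estimate. A cell with $k$ generations has resistance of order $r^{-k}$, whereas a junction contributes only a bounded resistance.

\begin{lemma}\label{lem:junction}
We have $T_k^+\le(1+Cr^k)T_k^-$ for all $k\ge0$.
\end{lemma}

\begin{proof}
We magnify $\Omega_k$ by $\theta^{-k}$ and use the measure $dx/|\Omega|$. The resulting set $Y$ is covered by congruent copies $Y_w$ of $\Omega$, $w\in W_k$, each of measure $1$. We keep the names of points and weights. Let $u$ be the minimiser for $T_k^-(a)$. Then
\begin{equation}\label{eq:euler}
 \int_Y\omega_k\nabla u\cdot\nabla v=\sum_{p\in V_0}\xi_p\,\Gamma v(p),\qquad v\in H^1(Y),
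\end{equation}
where $\xi=r^kT_k^-(a,\cdot)$. We have $\sum_p\xi_p=0$, and by \eqref{eq:apriori},
\[
 I:=\sum_p|\xi_p|\le Cr^kD_0(a)^{1/2}.
\]
By \eqref{eq:poincare}, if $t$ is a median of a function $v$ on $Y_w$ and $z$ is a vertex of this cell, then
\begin{equation}\label{eq:median}
 |\Gamma v(z)-t|^2+\int_{Y_w}|v-t|^2\le C\int_{Y_w}|\nabla v|^2,\qquad|\Gamma v(z)|\le C\|v\|_{H^1(Y_w)}.
\end{equation}

\emph{Step 1: medians.} Let $t_w$ be a median of $u$ on $Y_w$. Suppose that $w$ and $w'$ share a vertex and that $t_w<t_{w'}$. Test \eqref{eq:euler} with $v=\min\{\max\{u,t_w\},t_{w'}\}$. This gives $\int_Y|\nabla v|^2\le NI(t_{w'}-t_w)$. The numbers $t_w$ and $t_{w'}$ are also medians of $v$ on the two cells. So \eqref{eq:median} at the common vertex yields $(t_{w'}-t_w)^2\le CI(t_{w'}-t_w)$. Hence $|t_w-t_{w'}|\le CI$ for adjacent cells.

\emph{Step 2: the energy near a boundary point.} Fix $p\in V_0$, and subtract a constant from $u$ and $a$ so that $t_{p^k}=0$. Consider the words that begin with exactly $k-l$ letters $p$. They belong to a connected family of $N^l$ cells containing $p^k$, so they satisfy $|t_w|\le CIN^l$. For $l\ge1$ they also satisfy $\dist(p,Y_w)\ge c_1\theta^{-l}-\rho_1$, by \eqref{eq:dist}. For $0<\eps\le1$ put
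\[
 \zeta(x)=e^{-\eps|x-p|},\qquad A=\int_Y\zeta^2|\nabla u|^2,\qquad B=\int_Y\zeta^2u^2 .
\]
On each cell, $\zeta$ varies by a bounded factor. So \eqref{eq:median} and the bounded overlap give
\[
 B\le C_1A+CI^2\Bigl(1+\sum_{l\ge1}N^{3l}e^{-2\eps(c_1\theta^{-l}-\rho_1)}\Bigr)=C_1A+C_\eps I^2,
\]
where $C_1$ does not depend on $\eps$. Testing \eqref{eq:euler} with $v=\zeta^2u$, and using the second estimate in \eqref{eq:median}, gives
\[
 A/N\le2\eps\sqrt{AB}+CI\sqrt{A+B}.
\]
Fix $\eps$ with $2\eps\sqrt{C_1}\le1/(2N)$. Then $A+B\le CI^2$. By \eqref{eq:median}, also $|a(p)|\le CI$. The ball $B(p,2\rho_2)$ meets only a bounded number of cells. Therefore
\begin{equation}\label{eq:local}
 \int_{Y\cap B(p,2\rho_2)}\bigl(|\nabla u|^2+|u-a(p)|^2\bigr)\le CI^2 .
\end{equation}
This estimate does not depend on the constant that we subtracted, so it holds for all $p$.

\emph{Step 3: cut-off.} Let $\chi_p$ be a Lipschitz function which equals $1$ on $B(p,\rho_2)$ and vanishes outside $B(p,2\rho_2)$. The function $u-\sum_p\chi_p(u-a(p))$ satisfies the constraint for $T_k^+(a)$. Outside the balls $B(p,2\rho_2)$ it equals $u$, and $\omega_k=1$ there. By \eqref{eq:local},
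\[
 r^kT_k^+(a)\le r^kT_k^-(a)+Cr^{2k}D_0(a).
\]
The claim follows from \eqref{eq:apriori}.
\end{proof}

By \eqref{eq:bracket}, both $T_{k+1}$ and $\Ren T_k$ lie between $\Ren T_k^-$ and $\Ren T_k^+$. So Lemma~\ref{lem:junction} gives
\begin{equation}\label{eq:orbit}
 \|T_{k+1}-\Ren T_k\|\le Cr^k,\qquad|T_{n+k,n}-T_k^{(n)}|\le Cr^kD_0^{(n)}.
\end{equation}

\subsection{Quasi-unitary equivalence of fractals and iterated domains}

For an eigenform $D$, let $\sigma(D)$ be the largest modulus of an eigenvalue different from $1$ of the derivative $\Ren'(D)$, or $0$ if there is none. By Theorem~\ref{thm:ren}, $\sigma(D)<1$.

\begin{theorem}\label{thm:ifs}
Let $K$ be separated and let $\Omega$ be $M$-admissible. There is an eigenform $D_\Omega$ with $cD_0\le D_\Omega\le CD_0$ such that the forms \eqref{eq:domains} satisfy
\[
 \delta(\E_{D_\Omega},\wE_m)\le Cq^m,\qquad m\ge0.
\]
The constants $c$, $C$ and $q<1$ depend on $\Omega$ only through $M$. Every $q>\max\{r,\sigma(D_\Omega)\}$ is possible if $C$ may depend on $\Omega$ and $q$.
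\end{theorem}

\begin{proof}
We make the reduction above. The finitely many $m$ lost in it are irrelevant, because zero identification operators show that $\delta\le1$ always holds.

By \eqref{eq:apriori}, \eqref{eq:orbit} and Theorem~\ref{thm:ren}, $T_k$ converges to a fixed point $D$ of $\Ren$. Moreover $\|T_k-D\|\le Cq^k$, with $q>r$ as in the statement. The forms $T_k^+$ are Markovian, since truncation preserves their constraint. They also converge to $D$, so $D$ is an eigenform.

Put $v_k=\theta^{-kd}|\Omega_k|/|\Omega|$. The bound on the overlap gives $N^{k-1}\le v_k\le N^k$. By \eqref{eq:dist}, $Z_k$ meets a bounded number of the sets $F_w(\Omega)$, $w\in W_k$. Hence $\theta^{-kd}|Z_k|\le C|\Omega|$ and $0\le Nv_k-v_{k+1}\le C$. It follows that
\[
 v_k=vN^k+O(1)\qquad\text{for some }v\in[1/N,1].
\]
We set $D_\Omega:=D/v$ and check Definition~\ref{def:emb}.

The sets $F_w(\Omega)$, $w\in W_m$, cut $\Omega_m$ into finitely many atoms. Divide each atom into parts of equal measure, one for each set containing it, and let $P_w$ be the union of the parts given to $w$. Then $P_w\subset F_w(\Omega)$ and $|P_w|\ge|F_w(\Omega)|/N$. For $w\in W_n$ and $k=m-n$ we have
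\[
 F_w(\Omega_k\setminus Z_k)\subset P_w\subset F_w(\Omega_k).
\]
So $N^n\nu_m(P_w)$ is bounded above and below, and it equals $1+O(N^{-k})$. This is (b).

Summing \eqref{eq:poincare} over the $m$-cells gives
\[
 \|u-\iota\Gamma u\|^2\le C\theta^{2m}\int|\nabla u|^2d\nu_m=Cs^{2m}\wE_m(u),
\]
which is (a). Finally, $\wE_m=(N^m/v_m)r^{-m}\Dir_m$, so $\widetilde T_n=(N^m/v_m)T_{m,n}$. By \eqref{eq:apriori}, \eqref{eq:orbit} and $1/N\le r$, conditions (b) and (c) hold with $\eta_{m-k}=C(r^k+\|T_k-D\|)$. Theorem~\ref{thm:abstract} now gives
\begin{equation}\label{eq:final}
 \delta(\E_{D_\Omega},\wE_m)\le C\sum_{k=0}^ms^{m-k}\bigl(r^k+\|T_k-D\|\bigr).
\end{equation}
The right side is at most $Cq^m$, because $q>r\ge s$.
\end{proof}

The uniformity of the constants lets us treat thicknesses above the edge length as well.

\begin{corollary}\label{cor:thick}
Let $K$ be separated. Let $A\supset V_0$ be compact and connected, for instance $K$ itself or an embedded metric graph, and put $A_m=\bigcup_{w\in W_m}F_w(A)$. Let $X$ be the open $\eps$-neighbourhood of $A_m$, where $\theta^{n+1}<\eps\le\theta^n$ and $0\le n\le m$. Then the Neumann form of $X$, multiplied by $\tau_n$, is $C\eps^\alpha$-quasi-unitarily equivalent to $\E_D$ for an eigenform $D$ with $cD_0\le D\le CD_0$. The constants $c,C,\alpha>0$ do not depend on $m$ and $\eps$, while $D$ may.
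\end{corollary}

\begin{proof}
We have $X=\Omega_n$, where $\Omega$ is the $t$-neighbourhood of $A_{m-n}$ and $t=\eps\theta^{-n}\in(\theta,1]$. Write the connected set $A_{m-n}$ as a union of a bounded number of closed sets of diameter at most $t/2$. The $t$-neighbourhood of each is star-shaped with respect to a ball of radius $t/2$, so it has a bounded Poincar\'e constant. If two of the sets meet, their neighbourhoods share a ball of radius $t$. By chaining, $\Omega$ is $M$-admissible with a uniform $M$, and Theorem~\ref{thm:ifs} applies.
\end{proof}

\section{Optimality of the rate and of the separation condition}\label{sec:examples}

\subsection{The Sierpi\'nski gasket}

Let $F_i(x)=(x+p_i)/2$, where $p_1,p_2,p_3$ span an equilateral triangle. Then $N=3$, $r=3/5$, $s=5^{-1/2}$ and $\tau_m=(5/4)^m$.

\begin{theorem}\label{thm:sg}
For every admissible $\Omega$, the form $\E_{D_\Omega}$ is a multiple of the standard energy, and $\delta(\E_{D_\Omega},\wE_m)=O((4/5)^m)$. If $\Omega$ is invariant under the rotations of the triangle, then $\delta(\E_{D_\Omega},\wE_m)=O((3/5)^m)$. There is a Lipschitz domain $\Omega$ such that, for large $m$,
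\[
 \tau_m\lambda_2(\Omega_m)\le\lambda_2(\E_{D_\Omega})-c\,(4/5)^m .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: asymptotics of $T_k$.} Write the dual of $T\in\Q_+$ as $\sum_iR_i\xi_i^2$, where $\sum_i\xi_i=0$. The $R_i$ are the resistances of the equivalent star. Put $\Sigma=R_1+R_2+R_3$. By the star-triangle transformation, $\Ren$ acts as
\[
 R_1'=\frac35\Bigl(R_1+\frac{(R_1+R_2)(R_1+R_3)}{2\Sigma}\Bigr)
\]
and cyclically. Consequently,
\begin{equation}\label{eq:star}
 R_1'-R_2'=\frac35\Bigl(1+\frac{R_1+R_2}{2\Sigma}\Bigr)(R_1-R_2),\qquad
 \Sigma'=\Sigma+O\bigl(\max_{i,j}|R_i-R_j|^2/\Sigma\bigr).
\end{equation}
For a Markovian form the factor in the first formula is at most $9/10$. So every eigenform has $R_1=R_2=R_3$.

Let $\Delta_k$ be one of the differences $R_i-R_j$ for $T_k$. By \eqref{eq:orbit} and \eqref{eq:star},
\[
 \Delta_{k+1}=\tfrac45\bigl(1+O(\|T_k-D\|)\bigr)\Delta_k+O((3/5)^k).
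\]
Since $\|T_k-D\|\le Cq^k$, the sequence $(5/4)^k\Delta_k$ converges, uniformly over all $M$-admissible $\Omega$. By \eqref{eq:star}, the sums $\Sigma_k$ then converge with error $O((16/25)^k)$. Inserting this into the recursion once more gives $\Delta_{k+1}=\frac45\Delta_k+O((16/25)^k)$. Hence
\begin{equation}\label{eq:expansion}
 T_k=D+(4/5)^kB+O((16/25)^k),\qquad B(a)=\sum_ix_i(a_j-a_l)^2,\quad\sum_ix_i=0,
\end{equation}
where $\{i,j,l\}=\{1,2,3\}$. We have $B\ne0$ as soon as $\lim(5/4)^k\Delta_k\ne0$ for one of the differences. In the rotation invariant case $\Delta_k=0$, so $\|T_k-D\|=O((3/5)^k)$. Both upper bounds now follow from \eqref{eq:final}.

\emph{Step 2: a domain with $B\ne0$.} Join an interior point $o$ of the triangle to $p_1,p_2,p_3$ by segments, where $|o-p_1|\ne|o-p_2|$. Let $\Omega^h$ be the $h$-neighbourhood of this star. For fixed $k$ and small $h$, the set $\Omega^h_k$ consists of rectangles and of $h$-scaled copies of fixed Lipschitz vertex pieces. So \eqref{eq:vertex}--\eqref{eq:series} apply, and \eqref{eq:vertex} remains true for the means over the balls that define $\Gamma$.

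These estimates show that $\Omega^h$ is $M$-admissible with $\rho=h$ and with $M$ independent of $h$. They also show that $T_k\to\Ren^kT_*$ as $h\to0$, where $T_*$ has resistances $R_i$ proportional to $|o-p_i|$. Along the orbit $\Ren^kT_*$, the quantity $(5/4)^k(R_1-R_2)$ is a non-zero number times a product of positive factors $1+O(q^j)$, by \eqref{eq:star} and Theorem~\ref{thm:ren}. Its limit is therefore not zero. By the uniformity in Step~1, $B\ne0$ for small $h$. We fix such an $\Omega=\Omega^h$.

\emph{Step 3: an eigenfunction with $B^{(n)}(\phi)\le-c(4/5)^n$.} We use spectral decimation (\cite{FS}, \cite[Ch.~3]{St}) in the following form. Every function on $V_0$ with sum zero extends to a Neumann eigenfunction $\phi$ for $\lambda_2$. Suppose that $\phi$ has values $\bar a+b_i$ at the corners of an $(n-1)$-cell, where $\sum_ib_i=0$. Then its value at the midpoint opposite to corner $i$ is
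\[
 \frac{2}{2-z_n}\bar a-t_nb_i,\qquad t_n:=\frac1{5-z_n},\qquad z_1=3,\quad z_{n+1}=\frac{5-\sqrt{25-4z_n}}2 .
\]
Summing over the $n$-cells, put
\[
 \alpha_n=\sum_w\sum_ix_ib_{w,i}^2,\qquad\beta_n=\sum_w\sum_ix_i\bar a_wb_{w,i},\qquad\gamma_n=\alpha_n+2\beta_n .
\]
Since $(b_j-b_l)^2=2|b|^2-3b_i^2$ and $\sum_ix_i=0$, we have $B^{(n)}(\phi)=-3(5/3)^n\alpha_n$.

Let $y_i$ denote the midpoint values, and write $z=z_n$, $t=t_n$. The squared differences along the three new edges opposite to corner $i$ add up to
\[
 \bigl(t^2+\tfrac12\bigr)(b_j-b_l)^2+2\Bigl(\frac{z}{2-z}\bar a+\bigl(\tfrac12-t\bigr)b_i\Bigr)^2 .
\]
The squared values at the $i$-th corners of the three subcells add up to $(\bar a+b_i)^2+y_j^2+y_l^2$. Multiply both expressions by $x_i$ and sum. Terms independent of $i$ drop out, and we get
\[
 \alpha_n=\frac{(1+t)^2}3\alpha_{n-1}-\frac{2(1-2t)z}{3(2-z)}\beta_{n-1},\qquad
 \gamma_n=\gamma_{n-1}+\frac{4t}{2-z}\beta_{n-1}-t^2\alpha_{n-1}.
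\]
Choose $\phi|_{V_0}$ to be a permutation of $(2,-1,-1)$, with the entry $2$ at an index where $x_i>0$. Scale it so that $\alpha_0=1$. Since $\beta_0=0$, we find $\alpha_1=\gamma_1=3/4$ and $\beta_1=0$. Hence $\alpha_2\ge0.36$ and $\gamma_2\le0.75$.

For $n\ge3$ we have $0.2\le t_n\le0.21$ and $z_n\le0.144\cdot4.8^{3-n}$. As long as $\alpha_{n-1}\ge0$, we have $\beta_{n-1}\le\gamma_{n-1}/2$. The recursion then gives
\[
 \gamma_n\le0.75\cdot1.23^{n-2},\qquad\alpha_n\ge0.48\,\alpha_{n-1}-0.012\cdot0.26^{n-3}.
\]
By induction,
\[
 0.48^{2-n}\alpha_n\ge0.36-0.025\sum_{j\ge0}(0.26/0.48)^j>0.3 .
\]
As $0.48\cdot5/3=4/5$, this proves the claim of Step~3. We now normalise $\phi$ in $L^2(K,\mu)$.

\emph{Step 4: a test function.} Let $n=\lfloor m/3\rfloor$ and $k=m-n$. Both $(16/25)^k$ and $s^n$ are $o((4/5)^m)$. Let $u$ be the minimiser for $T_{m,n}(\phi|_{V_n})$. By \eqref{eq:orbit}, \eqref{eq:expansion} and Step~3,
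\[
 \wE_m(u)=D_\Omega^{(n)}(\phi)+v^{-1}(4/5)^kB^{(n)}(\phi)+O((16/25)^k)\le\lambda_2-c(4/5)^m
\]
for large $m$. Use Definition~\ref{def:emb}(a), and \eqref{eq:osc} for $H_m\Gamma u$. They show that $u$ is within $O(s^n)$ of the step function with values $\phi(F_wp_0)$ on $P_w$, $w\in W_n$. So the $\nu_m$-variance of $u$ is $1+O(s^n+3^{-k})$. The min-max principle completes the proof.
\end{proof}

We do not claim that the rate $(3/5)^m$ for symmetric domains is optimal.

\subsection{An arc which is not separated}

\begin{theorem}\label{thm:arc}
There is an arc $K\subset\R^3$ as in Subsection~\ref{ssec:setting}, with $r=1/N$, such that $\tau_m\lambda_2(\Omega_m)\to\infty$ for every admissible $\Omega$.
\end{theorem}

\begin{proof}
\emph{The arc.} Let $|p-p'|=1$, and let $S$ be the solid double cone with tips $p,p'$ and half-aperture $\beta=\pi/12$. Fix $y,y'\in\partial S$ with $|y-p|=|y'-p'|=1/4$. Choose a simple polygonal line from $p$ to $p'$ with the following properties.
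\begin{itemize}
\item Its first and last segments lie on the axis of $S$.
\item It lies in the interior of $S$, except for $p,p'$ and for two corners at $y,y'$. At these corners both segments make an angle larger than $\beta$ with the tangent plane of $S$.
\item The angle at one further corner $z$ is $2\beta$. All other angles are larger.
\item All segments have rational length.
\end{itemize}
The last property can be arranged by inserting slight bends. Divide the line into $N$ pieces of the same small length $\theta$. Let $F_j$ be an orientation preserving similitude that maps $p,p'$ to the initial and final point of the $j$-th piece. The double cone $S_j=F_j(S)$ does not depend on the remaining freedom, a rotation about the axis.

For small $\theta$ we have $S_j\subset S$, and $S_j\cap\partial S\subset\{y,y'\}$ for $1<j<N$. Two of the $S_j$ meet only if they are consecutive, and then only in their common tip. The one exception is the pair $S_i,S_{i+1}$ at $z$, which shares a generator $G$.

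Let $F_N$ be a homothety, and let $F_1$ rotate by an angle $\alpha\notin2\pi\mathbb Q$. Then $K\cap\partial S$ consists of $p$, $p'$ and the points $F_1^ny$, $F_N^ny'$, $n\ge0$. Choose $F_i$ so that $F_iy'\in G$. Choose $F_{i+1}$ so that $F_{i+1}y$ is obtained from $F_iy'$ by rotating through $\alpha$ about the axis of $S_{i+1}$, in the sense induced by $F_1$. Put
\[
 x_n=F_iF_N^ny',\qquad x_n'=F_{i+1}F_1^ny .
\]
These are points of $V_{n+2}$. We have $x_n\in G$, and $x_n'$ is $x_n$ rotated through $(n+1)\alpha$. So $x_n'\notin G$, and $K_i\cap K_{i+1}=\{z\}$. Thus $K$ is a pcf arc with $V_0=\{p,p'\}$, and $(a(p)-a(p'))^2$ is an eigenform with $r=1/N$. We take a Liouville angle $\alpha$ such that
\begin{equation}\label{eq:liouville}
 |x_n-x_n'|\le\dist((n+1)\alpha,2\pi\mathbb Z)\le\theta^{N^{2n}}\qquad\text{for infinitely many }n.
\end{equation}

\emph{Short circuits.} Let $\Omega$ be admissible, and define $\rho$, $\Gamma$ and $\Dir_m$ as in Section~\ref{sec:ifs}, without the reduction. Consider the network on $V_m$ with unit edges along the arc, and with an additional unit edge between any two vertices at distance at most $\rho\theta^m$. The sets $F_w(S)$, $w\in W_m$, have disjoint interiors. By volume counting, the network has bounded degree and the sets $F_w(\Omega)$ have bounded overlap. Apply the Poincar\'e inequality on the cells and on unions of two overlapping balls. It shows that the network energy of $\Gamma u$ is at most $C\Dir_m(u)$.

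Let $R_m$ be the resistance between $p$ and $p'$ in this network. By the series law, $\varrho_m:=N^{-m}R_m\le1$ is non-increasing. Let $n$ be as in \eqref{eq:liouville}, and let $n+2\le m\le N^{2n}-C$. Then the edge $x_nx_n'$ is present and bypasses at least one $(n+2)$-cell. So
\[
 \varrho_m\le(1-N^{-n-2})\varrho_{m-n-2}+N^{-m}.
\]
Suppose that $\varrho:=\lim\varrho_m>0$, and let $n$ be large. In the range $2n\le m\le N^{2n}-C$, the sequence $\varrho_m$ then drops by at least $\varrho N^{-n-2}/2$ every $n+2$ steps. The total drop exceeds $1$ for large $n$, which is impossible. Hence $R_m=o(N^m)$.

Every vertex is joined to $p$ by a chain containing at most $N$ cells of each generation. So its resistance to $p$ is at most $N\sum_{l\le m}R_l=o(N^m)$. Together with \eqref{eq:poincare} on each cell, this gives
\[
 \int_{\Omega_m}|u-\Gamma u(p)|^2\le o(N^{2m})\,\theta^{2m}\int_{\Omega_m}|\nabla u|^2 .
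\]
Since $\tau_m=(N\theta)^{2m}$, the claim follows.
\end{proof}

\appendix

\section{Quasi-unitary equivalence and eigenvalues}\label{app:que}

An energy form is a closed, densely defined, non-negative quadratic form $\E$ in a Hilbert space. We write $\Delta$ for its operator and $\|f\|_1^2=\|f\|^2+\E(f)$. We denote the min-max values by $\lambda_1\le\lambda_2\le\dots$. They are the eigenvalues as long as they lie below the essential spectrum.

\begin{definition}[\cite{P12}, see also {\cite[App.~A]{PS}}]\label{def:que}
Two energy forms $\E$, $\wE$ are \emph{$\delta$-quasi-unitarily equivalent} if there are bounded operators $J$, $J'$ between the Hilbert spaces and $J^1$, $J'^1$ between the form domains such that, for all $f\in\dom\E$ and $u\in\dom\wE$,
\begin{gather*}
 \|J\|\le1+\delta,\qquad\|J^*-J'\|\le\delta,\\
 \|f-J'Jf\|\le\delta\|f\|_1,\qquad\|u-JJ'u\|\le\delta\|u\|_1,\\
 \|J^1f-Jf\|\le\delta\|f\|_1,\qquad\|J'^1u-J'u\|\le\delta\|u\|_1,\\
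 |\wE(J^1f,u)-\E(f,J'^1u)|\le\delta\|f\|_1\|u\|_1 .
\end{gather*}
\end{definition}

In this situation $\|(\widetilde\Delta+1)^{-1}J-J(\Delta+1)^{-1}\|\le4\delta$, by \cite[Prp.~4.4.15]{P12}. For the consequences for heat operators, spectral projections and eigenfunctions, see \cite[Ch.~4]{P12}.

\begin{lemma}\label{lem:ev}
For forms in infinite-dimensional spaces, \eqref{eq:ev} holds with a universal constant.
\end{lemma}

\begin{proof}
We may assume that $\delta\le1$. Up to a factor in $\delta$, the definition is symmetric in the two forms. So it suffices to bound $a^{-1/2}-b^{-1/2}$ when $1+\lambda_k<a\le b:=1+\widetilde\lambda_k$.

By counting dimensions, there is a unit vector $f$ in the spectral subspace of $1+\Delta$ for $[0,a]$ such that $Jf$ lies in the spectral subspace of $1+\widetilde\Delta$ for $[b,\infty)$. Put $u=(1+\widetilde\Delta)^{-1}Jf$. Then
\[
 \|f\|_1\le a^{1/2},\quad\|\Delta f\|\le a-1,\quad\|u\|\le(1+\delta)/b,\quad\|u\|_1\le2b^{-1/2}.
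\]
Each of the following equalities holds up to an error $O(\delta a^{1/2})$:
\begin{align*}
 1&=\|Jf\|^2=\langle J^1f,Jf\rangle=\wE(J^1f,u)+\langle J^1f,u\rangle\\
  &=\E(f,J'^1u)+\langle Jf,u\rangle=\langle\Delta f,J'u\rangle+\langle Jf,u\rangle .
\end{align*}
The last expression is at most $a/b+O(\delta)$. Hence $a^{-1/2}-b^{-1/2}\le a^{-1/2}(1-a/b)\le C\delta$.
\end{proof}

\section{Exponential convergence of the renormalisation map}\label{app:ren}

\begin{theorem}\label{thm:ren}
Let $T_k\in\Q_+$ satisfy $D_0/M\le T_k\le MD_0$ and $\|T_{k+1}-\Ren T_k\|\le Mr^k$. Then $T_k$ converges to a fixed point $D$ of $\Ren$, and
\[
 \|T_k-D\|\le Cq^k,
\]
where $C$ and $q\in(r,1)$ depend on the sequence only through $M$. Moreover $\sigma(D)<1$, and every $q>\max\{r,\sigma(D)\}$ is possible if $C$ may depend on $q$ and on the sequence.
\end{theorem}

Let $A_ja=(H_1a)\circ F_j|_{V_0}$ be the harmonic extension matrices of $D_0$. In a $D_0$-orthonormal basis of $\R^{V_0}/\R$, we identify $\Q$ with the real symmetric matrices, and we write $B_j=r^{-1/2}A_j$. Then $D_0=1$ and $\sum_jB_j^{\mathsf T}B_j=1$. By stationarity of the harmonic extension,
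\[
 \Ren'(D_0)X=\sum_jB_j^{\mathsf T}XB_j .
\]

\begin{lemma}\label{lem:aperiodic}
The only eigenvalue of $\Ren'(D_0)$ of modulus $1$ is $1$.
\end{lemma}

\begin{proof}
Let $\lambda$ be such an eigenvalue. By duality, there is a complex symmetric matrix $X\ne0$ with $\sum_jB_jXB_j^{\mathsf T}=\lambda X$. Write $X=U|X|$ with $U$ unitary. In the Hilbert--Schmidt norm,
\[
 \sum_j\bigl\|(B_jU-\lambda UB_j)|X|^{1/2}\bigr\|^2=2\tr|X|-2\operatorname{Re}\Bigl(\bar\lambda\tr\Bigl(U^*\sum_jB_jXB_j^{\mathsf T}\Bigr)\Bigr)=0 .
\]
So $A_jU=\lambda UA_j$ on $\mathcal U:=\ran|X|$. It follows that $\sum_jB_j|X|B_j^{\mathsf T}=|X|$, and hence $\mathcal U$ is invariant under all $A_j$. Since $X$ is symmetric, $U\mathcal U=\ran X$ is the complex conjugate of $\mathcal U=\ran X^*$.

Put $\partial_pa=\sum_y\gamma_{py}(a(p)-a(y))$. Since $p$ lies in only one $1$-cell, $\partial_pA_p=r\partial_p$. Let $V_*$ be the set of those $p$ for which $\partial_p$ does not vanish on $\mathcal U$. It has at least two points, because $\sum_p\partial_p=0$ and $D_0$ is positive definite.

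Let $G_0$ be the connected graph of the positive conductances of $D_0$. Take a minimal subtree of $G_0$ containing $V_*$, and let $p$ be one of its leaves. Then $p\in V_*$, and $V_*\setminus\{p\}$ lies in a single component $G$ of $G_0-p$.

The restriction of $A_p$ to $\mathcal U$ has the left eigenvector $\partial_p$, so it has the eigenvalue $r$. Applying $U$ to an eigenvector, we obtain $a\in U\mathcal U$ with $a\ne0$ and $A_pa=\lambda ra$. We represent $a$ by a function with $a(p)=0$; the eigenvalue equation then holds for functions, and not only modulo constants. We have $\partial_xa=0$ for $x\notin G\cup\{p\}$. By the maximum principle, $a$ vanishes outside $G$. So $\lambda r$ is an eigenvalue of the block $A=(A_p(x,y))_{x,y\in G}$.

The entry $A_p(x,y)$ is the probability that the random walk of $D_0^{(1)}$, started at $F_px$, first meets $V_0$ at $y$. The points $F_px$, $x\in G$, are joined to each other by paths avoiding $V_0$. So each column of $A$ is either zero or strictly positive. Apply Perron's theorem to the principal submatrix of the positive columns. It shows that the spectral radius $\varrho\ge r$ of $A$ is the only eigenvalue of modulus $\varrho$, and that it has an eigenvector $b>0$ on $G$.

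Extend $b$ by zero. Then $A_pb\ge\varrho b$, and both sides vanish at $p$. Also $-\partial_pb>0$, since $G$ contains a neighbour of $p$. Therefore
\[
 r(-\partial_pb)=-\partial_pA_pb\ge\varrho(-\partial_pb).
\]
So $\varrho=r$, and $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ren}]
\emph{Step 1: convergence of the iterates.} Let $\mathcal T$ be the set of complex symmetric matrices with positive definite real part. For $Z\in\mathcal T$, the real part of the complex bilinear form $Z^{(1)}$ is positive definite modulo constants. So each $a$ has a unique extension $f$ to $V_1$ with $Z^{(1)}(f,g)=0$ for all $g$ vanishing on $V_0$. The resulting Schur complement extends $\Ren$ holomorphically to $\mathcal T$. It maps $\mathcal T$ into itself, since $\operatorname{Re}(\Ren Z)(a,\bar a)=\operatorname{Re}Z^{(1)}(f,\bar f)>0$ for non-constant $a$.

The Cayley transform $Z\mapsto(Z-1)(Z+1)^{-1}$ conjugates $\Ren$ to a holomorphic self-map $\varphi$ of the operator norm unit ball of complex symmetric matrices. We have $\varphi(0)=0$ and $\varphi'(0)=\Ren'(D_0)$.

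For each $l$, composition with $\varphi$ acts linearly on Taylor polynomials of degree at most $l$ at $0$. By Cauchy's estimates this action is power bounded. Its eigenvalues are products of eigenvalues of $\varphi'(0)$. By Lemma~\ref{lem:aperiodic}, each of them equals $1$ or has modulus less than $1$. So the powers of the action converge, which means that all Taylor coefficients of $\varphi^n$ converge. The maps $\varphi^n$ are uniformly bounded, so they converge locally uniformly. By the Schwarz lemma, the limit maps the ball into itself. Hence $\Ren^n\to\Pi$ locally uniformly on $\mathcal T$, together with all derivatives, and
\[
 \Ren\circ\Pi=\Pi\circ\Ren=\Pi\circ\Pi=\Pi .
\]

\emph{Step 2: the rate.} The maps $\Ren^n$ and $\Pi$ are monotone and homogeneous on $\Q_+$, and they fix $D_0$. So they preserve the compact convex set $\mathcal K=\{T:D_0/M\le T\le MD_0\}$. They are $M^2$-Lipschitz on it, because $T'\le(1+M\|T-T'\|)T$ for $T,T'\in\mathcal K$. The hypothesis therefore gives
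\[
 \|T_{k+n}-\Ren^nT_k\|+\|\Pi T_{k+n}-\Pi T_k\|\le Cr^k\qquad\text{for all }n .
\]
In particular, $\Pi T_k$ converges to a fixed point $D$, with error $Cr^k$.

The map $\Psi_n:=\Ren^n-\Pi$ vanishes at $\Pi T_k$. With $y_k:=\|T_k-\Pi T_k\|$, the mean value inequality gives
\begin{equation}\label{eq:contract}
 y_{k+n}\le\|\Psi_n(T_k)\|+Cr^k\le y_k\sup_{[\Pi T_k,T_k]}\|\Psi_n'\|+Cr^k .
\end{equation}
By Step~1, we can fix $n$ with $\|\Psi_n'\|\le1/2$ on $\mathcal K$. Then $y_k\le Cq^k$ for every $q>\max\{r,2^{-1/n}\}$, which proves the first assertion.

Finally, put $L=\Ren'(D)$ and $P=\Pi'(D)$. Then $LP=PL=P^2=P$, so $\Psi_n'(D)=(L-P)^n$, and this tends to $0$. The spectral radius of $L-P$ is therefore less than $1$, and it equals $\sigma(D)$. Given $q>q_1>\max\{r,\sigma(D)\}$, fix $n$ with $\|\Psi_n'(D)\|<q_1^n$. Both $T_k$ and $\Pi T_k$ tend to $D$. So for large $k$ the supremum in \eqref{eq:contract} is at most $q_1^n$, and $y_k=O(q^k)$.
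\end{proof}

\end{document}
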